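\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bta}{\boldsymbol{\eta}}
\newcommand{\NP}{\boldsymbol{\Gamma}_+}

\title{Convexity and positivity of ${}_2F_3$ hypergeometric\\
functions on Newton polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textsc{Abstract.} {\small Cho and Chung proved, for a certain range of $(a_1,a_2)$, that
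\begin{equation*}
{}_2F_3\left[\begin{array}{c} a_1, a_2\\ b_1, b_2, b_3\end{array}\biggr| -x^2\right]\ge 0
\qquad(x>0)
\end{equation*}
on the Newton polyhedron generated by the permutations of $(a_2, a_1+1/2, 2a_1)$ and
$(a_1, a_2+1/2, 2a_2)$, with strict inequality away from these points. We give a short proof
which deduces the theorem from a single squared Bessel function and the convexity of
$u\mapsto t^u$. It applies in the larger range $a_1<a_2\le 2a_1$.}

\section{Introduction}

The subject of this note is the sign of the function
\begin{equation}\label{Phi}
\Phi(x) = {}_2F_3\left[\begin{array}{c} a_1, a_2\\ b_1, b_2, b_3\end{array}\biggr| -x^2\right]
=\sum_{n=0}^\infty \frac{(a_1)_n(a_2)_n}{(b_1)_n(b_2)_n(b_3)_n}\frac{(-x^2)^n}{n!}\qquad(x>0)
\end{equation}
with positive parameters. We fix $(a_1,a_2)$ and let $\bb=(b_1,b_2,b_3)$ vary.

Denote by $\cA$ and $\cB$ the sets of permutations of
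$$(a_2,\,a_1+1/2,\,2a_1)\quad\text{and}\quad(a_1,\,a_2+1/2,\,2a_2),$$
respectively. The classical identity (\cite[5.4]{Wa})
\begin{equation}\label{J}
{}_1F_2\left[\begin{array}{c} c\\ c+1/2,\,2c\end{array}\biggr| -x^2\right]
=\Gamma^2(c+1/2)\left(\frac x2\right)^{1-2c}J_{c-1/2}^2(x)\qquad(c>0)
\end{equation}
shows that $\Phi$ is nonnegative, with infinitely many zeros, when $\bb\in\cA\cup\cB$.

The main theorem of Cho and Chung \cite[Theorem 8.1]{CC} states that $\Phi$ is strictly
positive for every other point $\bb$ of the Newton polyhedron of $\cA\cup\cB$, provided
\begin{equation}\label{range}
\left\{\begin{aligned}
&a_1<a_2\le\min\big(2a_1,\,1/2\big) &&\text{if}\quad a_1<1/2,\\
&a_1<a_2\le\min\Big[2a_1,\,\tfrac32\big(a_1+\tfrac12\big)\Big] &&\text{if}\quad a_1\ge 1/2.
\end{aligned}\right.
\end{equation}
Their proof expands $\Phi$ in a series of squared Bessel functions by Gasper's method
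\cite{Ga}. The coefficients are terminating ${}_4F_3$ and ${}_5F_4$ series, whose signs are
determined by transformation formulas, face by face and in several subcases. We know of no
other proof. Our purpose is to give one which needs no such expansion and no description
of the faces.

In outline, we compare the Taylor coefficients of $\Phi$ with those of \eqref{J}, and find that
$\Phi$ is nonnegative as soon as
\begin{equation}\label{key}
t^{b_1}+t^{b_2}+t^{b_3}\le t^{a_1}+t^{a_2}+t^{c+1/2}+t^{2c}-t^c\qquad(0<t<1)
\end{equation}
for some $c>0$. For fixed $c$, this is a convex condition on $\bb$. It is then enough to check it on
the segments joining $\cA$ to $\cB$, where it follows from one identity and the
pigeonhole principle.

The comparison principle is known. That inequalities such as \eqref{key} make a ratio of gamma
functions completely monotonic goes back to Alzer \cite[Theorem 10]{Al} and to Grinshpan and
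Ismail \cite[Lemma 2.1]{GI}; see also \cite{KP}. Karp \cite[Theorems 1, 2]{Ka} used this fact to write one
hypergeometric function as a positive average of another. Closest to our argument is the work of
Kadankova, Simon and Wang \cite{KSW}, who combined it with a squared Bessel function of
fixed order to reprove the ${}_1F_2$ theorem of Cho and Yun \cite{CY}. The value of $c$ that we use on
each segment is the one from which the expansion in \cite[Section 7]{CC} starts. Our contribution is Lemma
\ref{lemma}, which shows that this one Bessel function suffices. We prove the comparison principle in full,
so that \eqref{J} is the only fact about special functions needed for the theorem.

The main result is Theorem \ref{main}, in which \eqref{range} is relaxed to $a_1<a_2\le 2a_1$.
On the way we recover \cite[Theorems 6.1, 6.2]{CC}, which treat $\cA$ and $\cB$ separately,
with no restriction on $(a_1,a_2)$. The last section gives an application to integrals of Bessel functions.

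Throughout, $(a)_n=a(a+1)\cdots(a+n-1)$, $(a)_0=1$ and $\R_+=[0,\infty)$. The Newton
polyhedron of $E\subset\R_+^3$ is the convex hull of $E+\R_+^3$, that is,
$$\NP(E)=\operatorname{conv}(E)+\R_+^3.$$

\section{Transference of positivity}

The following is the comparison principle, in a form which includes strict positivity.
The proof is the usual compound Poisson construction, written for power series.

\begin{proposition}\label{transfer}
Let $f(z)=\sum f_nz^n$ be entire, with $f(0)=1$ and $f\ge0$ on $(0,\infty)$.
Let $p_i, q_i>0$ for $1\le i\le m$, and suppose that
$$V(t)=\sum_{i=1}^m\big(t^{p_i}-t^{q_i}\big)$$
is nonnegative and not identically zero on $(0,1)$. Then
\begin{equation}\label{g}
\sum_{n=0}^\infty\frac{(p_1)_n\cdots(p_m)_n}{(q_1)_n\cdots(q_m)_n}\,f_nz^n>0\qquad(z>0).
\end{equation}
\end{proposition}

\begin{proof}
Frullani's integral gives
$$\log\frac{q_i+k}{p_i+k}=\int_0^1\frac{t^{p_i}-t^{q_i}}{t\log(1/t)}\,t^k\,dt.$$
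Summing over $i$ and over $0\le k<n$, we obtain
$$\prod_{i=1}^m\frac{(p_i)_n}{(q_i)_n}=\exp\left[-\int_0^1(1-t^n)\,w(t)\,dt\right],
\qquad w(t)=\frac{V(t)}{t(1-t)\log(1/t)}\ge0.$$

For a continuous function $u$ on $(0,1)$ with $0\le u\le w$, let $E_u$ be the operator which multiplies
the $n$th Taylor coefficient by $\exp\big[-\int_0^1(1-t^n)u(t)\,dt\big]$. These factors lie in $(0,1]$,
so $E_uf$ is entire, and $E_uf(0)=1$. The series in \eqref{g} is $E_wf$.

Suppose first that $u$ is bounded. The operator $Kf(z)=\int_0^1f(tz)u(t)\,dt$ preserves
nonnegativity on $(0,\infty)$ and multiplies $f_n$ by $\mu_n=\int_0^1t^nu(t)\,dt\in[0,\mu_0]$.
Expanding $e^{\mu_n-\mu_0}$ in powers of $\mu_n$, we get by absolute convergence
\begin{equation}\label{poisson}
E_uf=e^{-\mu_0}\sum_{k=0}^\infty\frac{K^kf}{k!}\ \ge\ e^{-\mu_0}Kf\ \ge\ 0\qquad\text{on }(0,\infty).
\end{equation}
If $u\not\equiv0$, then $Kf>0$ on $(0,\infty)$, because the zeros of $f$ are isolated.

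For general $u$, apply \eqref{poisson} to $\min(u,N)$ and let $N\to\infty$. The multipliers
converge and are bounded by $1$, so $E_uf\ge0$ on $(0,\infty)$ again.

Finally, take $u=\min(w,1)\not\equiv0$. We have just seen that $E_{w-u}f$ satisfies the same
hypotheses as $f$. The bounded case now gives $E_wf=E_u(E_{w-u}f)>0$ on $(0,\infty)$.
\end{proof}

\section{Newton polyhedra of $\cA$ and $\cB$}

\begin{definition}
For $c>0$, let $\cC_c$ be the set of all $\bb\in(0,\infty)^3$ such that
\begin{equation}\label{V}
V_c(\bb;t)=t^{a_1}+t^{a_2}+t^{c+1/2}+t^{2c}-t^c-t^{b_1}-t^{b_2}-t^{b_3}
\end{equation}
is nonnegative for $0<t<1$.
\end{definition}

\begin{proposition}\label{criterion}
Let $a_1,a_2,c>0$.
\begin{itemize}
\item[\rm(i)] If $E\subset\cC_c$, then $\NP(E)\subset\cC_c$.
\item[\rm(ii)] If $\bb\in\cC_c$, then $\Phi(x)\ge0$ for all $x>0$. The inequality is strict unless
$c=a_1$, $\bb\in\cA$ or $c=a_2$, $\bb\in\cB$.
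\end{itemize}
\end{proposition}

\begin{proof}
Part (i) holds because $u\mapsto t^u$ is convex and decreasing for $0<t<1$.

For (ii), let $f(z)={}_1F_2(c;\,c+1/2,2c;\,-z)$, which is nonnegative on $(0,\infty)$ by \eqref{J}, and take
$$\mathbf p=(a_1,\,a_2,\,c+1/2,\,2c),\qquad \mathbf q=(c,\,b_1,\,b_2,\,b_3).$$
Then $V=V_c(\bb;\cdot)$, and the series in \eqref{g} equals $\Phi(x)$ at $z=x^2$.
If $V\not\equiv0$, then $\Phi>0$ by Proposition \ref{transfer}. If $V\equiv0$, then
$\mathbf q$ is a permutation of $\mathbf p$, since distinct powers of $t$ are linearly independent,
and so $\Phi(x)=f(x^2)\ge0$. As $c$ differs from $c+1/2$ and $2c$, this happens only when
$c=a_1$, $\bb\in\cA$ or $c=a_2$, $\bb\in\cB$.
\end{proof}

Since $V_{a_1}(\bb;\cdot)\equiv0$ for $\bb\in\cA$, we have $\cA\subset\cC_{a_1}$, and likewise
$\cB\subset\cC_{a_2}$. Proposition \ref{criterion} therefore gives the following analogue of
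\cite[Theorem 1(a)]{KSW}.

\begin{theorem}\label{single}
Let $a_1,a_2>0$. If $\bb\in\NP(\cA)$, then $\Phi(x)\ge0$ for all $x>0$, and the inequality is strict
unless $\bb\in\cA$. The same is true with $\cB$ in place of $\cA$.
\end{theorem}

\section{Segments joining $\cA$ to $\cB$}

To pass from $\cA$ to $\cB$, we let $c$ move from $a_1$ to $a_2$ at the same rate as $\bb$.

\begin{lemma}\label{lemma}
Let $0<a_1<a_2\le2a_1$, $\,0\le\theta\le1$ and $c=(1-\theta)a_1+\theta a_2$. Then
$$(1-\theta)\bxi+\theta\bta\in\cC_c\qquad\text{for all}\quad\bxi\in\cA,\ \bta\in\cB.$$
\end{lemma}

\begin{proof}
Put $\bb=(1-\theta)\bxi+\theta\bta$ and fix $0<t<1$. As $\cC_c$ is invariant under permutations
of the coordinates, we may assume
$$\bta=(\eta_1,\eta_2,\eta_3)=(a_1,\,a_2+1/2,\,2a_2),$$
while $\bxi=(\xi_1,\xi_2,\xi_3)$ is an arbitrary element of $\cA$.

Consider the gap in the convexity inequality for $h(u)=t^u$,
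$$D(u,v)=(1-\theta)t^u+\theta t^v-t^{(1-\theta)u+\theta v}\ge0.$$
With $y=(1-\theta)u+\theta v$, we have
$$\partial_uD=(1-\theta)\big[h'(u)-h'(y)\big],\qquad\partial_vD=\theta\big[h'(v)-h'(y)\big].$$
Since $h'$ is increasing and $y$ lies between $u$ and $v$, it follows that
\begin{equation}\label{apart}
\text{$D(u,v)$ does not decrease when $u$ or $v$ moves away from the other.}
\end{equation}

By the definition of $D$,
\begin{align*}
t^{c}&=(1-\theta)t^{a_1}+\theta t^{a_2}-D(a_1,a_2),\\
t^{2c}&=(1-\theta)t^{2a_1}+\theta t^{2a_2}-D(2a_1,2a_2),\\
t^{b_j}&=(1-\theta)t^{\xi_j}+\theta t^{\eta_j}-D(\xi_j,\eta_j).
\end{align*}
Substitute these in \eqref{V}, writing $t^{c+1/2}=\sqrt t\;t^c$. The terms not involving $D$ add up to
$(1-\theta)V_{a_1}(\bxi;t)+\theta V_{a_2}(\bta;t)=0$, and we are left with
\begin{equation}\label{identity}
V_c(\bb;t)=\big(1-\sqrt t\,\big)D(a_1,a_2)+\sum_{j=1}^3D(\xi_j,\eta_j)-D(2a_1,2a_2).
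\end{equation}
Only the last term can be negative. By \eqref{apart}, it is absorbed by $D(\xi_j,\eta_j)$
if there is an index $j$ with
\begin{equation}\label{index}
\xi_j\le2a_1\quad\text{and}\quad\eta_j\ge2a_2.
\end{equation}
Because $a_2\le2a_1$, the only coordinate of $\bxi$ which can exceed $2a_1$ is $a_1+1/2$.

\paragraph{Case 1. $a_1\ge1/2$.}
No coordinate of $\bxi$ exceeds $2a_1$, so \eqref{index} holds for $j=3$.

\paragraph{Case 2. $a_2\le1/2$.}
Both $\eta_2$ and $\eta_3$ are at least $2a_2$, so \eqref{index} holds for $j=2$ or $j=3$.

\medskip
These two cases already cover the range \eqref{range}. The third is needed only for our extension.

\paragraph{Case 3. $a_1<1/2<a_2$.}
If $\xi_3\ne a_1+1/2$, then \eqref{index} holds for $j=3$. Otherwise $(\xi_1,\xi_2)$ is
$(a_2,2a_1)$ or $(2a_1,a_2)$. Since $a_1<a_2\le2a_1<a_2+1/2$, it follows from \eqref{apart} that
$$D(2a_1,a_1)+D(a_2,a_2+1/2)\ge D(a_2,a_1)+D(2a_1,a_2+1/2).$$
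By \eqref{identity}, it suffices to treat $\bxi=(a_2,\,2a_1,\,a_1+1/2)$. Put
$$d=a_2-a_1,\qquad r=(1-\theta)(1/2-a_1),\qquad s=\theta(a_2-1/2).$$
Then
\begin{gather*}
b_1=a_1+(1-\theta)d,\qquad c=a_1+\theta d,\\
c+1/2=b_2+r,\qquad 2c=b_2+s,\qquad b_3=b_2+r+s,
\end{gather*}
so that \eqref{V} becomes
$$V_c(\bb;t)=t^{a_1}\big(1-t^{(1-\theta)d}\big)\big(1-t^{\theta d}\big)
-t^{b_2}\big(1-t^r\big)\big(1-t^s\big).$$
This is nonnegative because $b_2\ge a_1$, $\,0\le r\le(1-\theta)d$ and $0\le s\le\theta d$.
\end{proof}

\section{Main positivity result}

\begin{theorem}\label{main}
Let $0<a_1<a_2\le2a_1$. If $\bb\in\NP(\cA\cup\cB)$, then $\Phi(x)\ge0$ for all $x>0$,
and the inequality is strict unless $\bb\in\cA\cup\cB$.
\end{theorem}

\begin{proof}
A point of $\operatorname{conv}(\cA\cup\cB)$ can be written as
$$(1-\theta)\sum_{\bxi\in\cA}r_{\bxi}\,\bxi+\theta\sum_{\bta\in\cB}s_{\bta}\,\bta
=\sum_{\bxi,\,\bta}r_{\bxi}s_{\bta}\big[(1-\theta)\bxi+\theta\bta\big],$$
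where $0\le\theta\le1$ and $(r_{\bxi})$, $(s_{\bta})$ are probability vectors. Hence
$\bb\in\NP\big((1-\theta)\cA+\theta\cB\big)$ for some $\theta\in[0,1]$. By Lemma \ref{lemma} and
Proposition \ref{criterion}(i), $\bb\in\cC_c$ with $c=(1-\theta)a_1+\theta a_2$.
Proposition \ref{criterion}(ii) completes the proof.
\end{proof}

Every pair in \eqref{range} satisfies $a_1<a_2\le2a_1$, so Theorem \ref{main} contains
\cite[Theorem 8.1]{CC}, including its assertion of strict positivity. We have not
determined whether the conclusion persists for $a_2>2a_1$.

\begin{remark}
The usual sufficient condition for $V\ge0$ is Alzer's \cite{Al}: for each $k$, the sum of the $k$ smallest $p_i$
is at most the sum of the $k$ smallest $q_i$. Lemma \ref{lemma} is not an instance of it. For example, take
$(a_1,a_2)=(1,2)$, $\theta=1/2$, $\bxi=(3/2,2,2)$ and $\bta=(1,5/2,4)$. In increasing order,
$$\mathbf p=(1,\,2,\,2,\,3),\qquad\mathbf q=(5/4,\,3/2,\,9/4,\,3).$$
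The condition fails for $k=2$, although $V(\tau^4)=\tau^4(1-\tau)^2(1+\tau-\tau^3)\ge0$ for $0<\tau<1$.
\end{remark}

\section{Integrals of Bessel functions}

The results of \cite[Theorem 9.1]{CC} on the integral below require $\lambda\ge-1/2$.
Since Theorem \ref{single} places no restriction on $(a_1,a_2)$, it also reaches smaller values of $\lambda$.

\begin{corollary}
Let $\alpha>-1$, $\lambda>-1$ and $\alpha+\mu>-1$. If
$\,\mu+\max(\alpha,\mu)\le\min(0,\lambda)$, then
$$\int_0^x(x-t)^\lambda\,t^\mu J_\alpha(t)\,dt>0\qquad(x>0).$$
\end{corollary}

\begin{proof}
By termwise integration (see \cite[Section 9]{CC}), the integral is a positive multiple of
$x^{\alpha+\lambda+\mu+1}\Phi(x/2)$, where
$$a_1=\frac{\alpha+\mu+1}{2},\qquad a_2=a_1+\frac12,\qquad
\bb=\left(\alpha+1,\ a_2+\frac\lambda2,\ a_2+\frac{\lambda+1}2\right).$$
The hypothesis gives $\delta=a_2-2a_1=-(\alpha+\mu)/2\ge0$, and $\cA$ consists of the permutations of
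$(a_2-\delta,\,a_2,\,a_2)$. Thus $\bb\in\NP(\cA)$ if $\sum_j\max(a_2-b_j,\,0)\le\delta$.
This condition reads
$$\max(\mu-\alpha,\,0)+\max(-\lambda,\,0)\le-(\alpha+\mu),$$
which is the hypothesis. Moreover $\bb\notin\cA$, because $b_3>a_2$. Theorem \ref{single} now applies.
\end{proof}

\end{document}
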